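\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\numberwithin{equation}{section}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\QG}{\mathbb{G}}
\newcommand{\Pol}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\sln}{\mathfrak{sl}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Der}{Der}

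\begin{document}

\title[Quantum Symmetries of Commutative Domains]{Gaussian Functionals and Quantum Symmetries of Commutative Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Etingof and Walton proved that a finite-dimensional cosemisimple Hopf algebra coacting inner faithfully on a commutative domain is commutative. We show that in infinite dimension this fails even when the antipode is involutive, already for the polynomial algebra in three variables. This answers a question of Buzaglo and Rogalski. On the other hand, the statement holds for the Hopf algebra of every compact quantum group, with no assumption on the domain. The counterexamples are found by means of Gaussian functionals and powers of the augmentation ideal, and the same tools determine which actions of reductive groups give rise to strongly connected counterexamples.
\end{abstract}
\maketitle

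\section{Introduction}\label{sec:intro}

Symmetries of an affine variety are encoded by coactions of commutative Hopf algebras on its coordinate ring. When quantum groups appeared in the 1980s, Manin noticed that nothing in the definition of a coaction forces the Hopf algebra to be commutative, and he proposed to search for such \emph{hidden symmetries} in algebraic geometry (\cite[Chapter 13]{Manin}). Reducible varieties have many of them: Wang's quantum permutation groups act on finite sets (\cite{Wang}), and the group algebra of $S_3$ coacts on the union of two lines (\cite{EW}). For irreducible varieties the basic result is due to Etingof and Walton (\cite[Theorem 4.1]{EW}). Over an algebraically closed field $\Bbbk$ of characteristic zero, which we fix from now on, a finite-dimensional cosemisimple Hopf algebra coacting inner faithfully on a commutative domain must be commutative.

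Their proof uses the finiteness of the set of coideal subalgebras, and in infinite dimension cosemisimplicity alone is not enough: some of the two-parameter quantum groups of \cite{Takeuchi} are cosemisimple and coact on $\Bbbk[x,y]$. However, finite-dimensional cosemisimple Hopf algebras are automatically \emph{involutive}, i.e.\ satisfy $S^2=\id$ (\cite{LR}), and these examples are not. Several rigidity results point in the same direction. They concern involutive Hopf algebras coacting linearly on $\Bbbk[x,y]$ (\cite[Proposition 5.4]{CWZ}, \cite{BR}), Hopf algebras preserving a non-degenerate bilinear form on a space of generators without homogeneous quadratic relations (\cite{EGMW}), and compact quantum groups acting smoothly on compact connected manifolds (\cite{GJ}, \cite{Goswami}). This leads to the problem we consider, which is Question 8.4 in the recent work of Buzaglo and Rogalski \cite{BR}:
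\begin{itemize}
\item Can an infinite-dimensional Hopf algebra which is cosemisimple, involutive and not commutative coact inner faithfully on a commutative domain?
\end{itemize}

We approach it with an idea which Franz, Freslon and Skalski developed in \cite{FFS} to study L\'evy processes. Let $K_n$ be the $n$-th power of the augmentation ideal of a Hopf algebra. Functionals vanishing on $1$ and $K_2$ are called \emph{drifts}, those vanishing on $1$ and $K_3$ are called \emph{Gaussian}, and the Hopf algebra is \emph{strongly connected} if $\bigcap_n K_n=\{0\}$. It is shown in \cite{FFS} that Gaussian functionals live on the strongly connected part of a compact quantum group and that, unlike drifts, they can detect noncommutativity there. We will see that they always do so. This reduces the strongly connected case of the question to a linear equation on bivector fields, and integrating a solution of that equation gives our first main result.

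\begin{thmx}\label{thmA}
For every $n\geqslant 3$ there is a cosemisimple, involutive and noncommutative Hopf algebra which coacts linearly and inner faithfully on $\Bbbk[x_1,\ldots,x_n]$. It is strongly connected, and it is a finitely generated Noetherian domain of Gelfand--Kirillov dimension $n^2-1$.
\end{thmx}

For actions of reductive groups we can decide exactly when the equation has a non-zero solution. The example above turns out to be the only source of such symmetries.

\begin{thmx}\label{thmB}
Let $G$ be a connected reductive group, with Lie algebra $\g$, acting faithfully on an irreducible affine variety $X$. The following are equivalent:
\begin{enumerate}
\item some noncommutative, involutive and strongly connected Hopf algebra coacts inner faithfully on $\Pol(X)$, with all its drifts acting by elements of $\g$;
\item there is a Hopf algebra as in \textup{(1)} which is moreover cosemisimple;
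\item some ideal of $\g$ can be identified with $\sln_n$, $n\geqslant 3$, in such a way that the isotropy algebra in $\sln_n$ of each point of $X$ is the annihilator of a vector of $\Bbbk^n$.
\end{enumerate}
\end{thmx}

The other natural setting for an infinite-dimensional version of the Etingof--Walton theorem is that of compact quantum groups. Goswami suggested in \cite[Section 1]{Goswami} that smooth connected varieties should have no hidden symmetries of compact type. We prove this for all irreducible varieties.

\begin{thmx}\label{thmC}
Let $\QG$ be a compact quantum group. If $\Pol(\QG)$ coacts inner faithfully on a commutative domain over $\C$, then $\QG$ is a classical compact group.
\end{thmx}

In contrast with \cite{EGMW}, \cite{GJ} and \cite{Goswami}, the domain in Theorem \ref{thmC} may have arbitrary relations and singularities, and it carries no involution, norm or bilinear form. The quantum group is not assumed to be of Kac type.

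Several ingredients come from elsewhere. The Hopf algebras of Theorem \ref{thmA} are cocycle twists along an abelian subgroup, a standard construction (\cite{Reshetikhin}, \cite{Doi}, \cite{EG}), and for $n=3$ the associated solution of the Yang--Baxter equation falls within the classifications of \cite{EO} and \cite{Skryabin}. Our contribution there is to see that such a twist can leave both the antipode and the domain unchanged. Theorem \ref{thmB} uses Kostant's description of $\Lambda^2\g$ (\cite{Kostant}). Theorem \ref{thmC} combines a result of Athavale on commuting operators (\cite{Athavale}) with the observation of Globevnik and Vidav that holomorphic families of normal operators commute (\cite{GV}). We do not obtain a classification outside the hypotheses of Theorem \ref{thmB}; the remaining questions are stated at the end of Section \ref{sec:examples}.

The paper is organised as follows. In Section \ref{sec:Gaussian} we show that Gaussian functionals detect noncommutativity and derive the equation which they satisfy in the presence of a coaction. Section \ref{sec:twists} integrates solutions of this equation and proves Theorem \ref{thmA}. Section \ref{sec:reductive} studies the equation for reductive groups, which gives Theorem \ref{thmB}, and Section \ref{sec:compact} is devoted to Theorem \ref{thmC}. Finally, Section \ref{sec:examples} treats projective varieties and Weyl algebras.

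\section{Gaussian functionals and coactions}\label{sec:Gaussian}

This section transfers the notions of \cite{FFS} to arbitrary Hopf algebras and establishes a necessary condition for a commutative algebra to have strongly connected quantum symmetries.

\subsection{Definitions and first properties}

Let $H$ be a Hopf algebra over $\Bbbk$ with product $m$, coproduct $\Delta$, counit $\varepsilon$ and antipode $S$. We use Sweedler's notation and write $\star$ for convolution. Set
\[
K_n=(\ker\varepsilon)^n\quad (n\geqslant 1),\qquad K_\infty=\bigcap_{n\geqslant 1}K_n .
\]
For $a\in K_1$ we have
\begin{equation}\label{eq:coproduct}
\Delta(a)\in a\otimes 1+1\otimes a+K_1\otimes K_1,
\end{equation}
and consequently $\Delta(K_{2n})\subset K_n\otimes H+H\otimes K_n$.

\begin{definition}
A linear functional on $H$ vanishing at $1$ is a \emph{drift} if it vanishes on $K_2$, and is \emph{Gaussian} if it vanishes on $K_3$. The Hopf algebra $H$ is \emph{strongly connected} if $K_\infty=\{0\}$.
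\end{definition}

These are the notions of \cite[Section 5.1]{Schurmann} and \cite{FFS}, without the conditions which involve an involution. Drifts are exactly the functionals $\eta$ with $\eta(ab)=\eta(a)\varepsilon(b)+\varepsilon(a)\eta(b)$. They satisfy $\eta\circ S=-\eta$ and form a Lie algebra $\g_H\cong(K_1/K_2)^*$ for the convolution commutator. If $H=\Pol(G)$ for an affine algebraic group $G$, then $\g_H$ is the Lie algebra of $G$.

A \emph{coaction} of $H$ on an algebra $A$ is a unital homomorphism $\alpha:A\to A\otimes H$ making $A$ a right comodule. Accordingly, groups will act on the right and matrices will act on row vectors. For $\phi\in H^*$ we put $D_\phi=(\id\otimes\phi)\circ\alpha$, so that $D_\phi D_\psi=D_{\phi\star\psi}$. The \emph{coefficients} of $\alpha$ are the elements $(\lambda\otimes\id)\alpha(f)$ with $f\in A$ and $\lambda\in A^*$; they span a subcoalgebra $C$ of $H$. The coaction is \emph{inner faithful} if $C$ is contained in no proper Hopf subalgebra, that is if the spaces $S^j(C)$, $j\geqslant 0$, generate $H$ as an algebra.

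\begin{lemma}\label{lem:faithful}
Let $\alpha$ be an inner faithful coaction of $H$ on $A$.
\begin{enumerate}
\item The map $\eta\mapsto D_\eta$ embeds the Lie algebra $\g_H$ into $\Der(A)$.
\item If the coefficients of $\alpha$ commute with each other, then $H$ is commutative.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) only injectivity needs a proof. If $D_\eta=0$, then $\eta$ vanishes on $C$, hence on every $S^j(C)$, hence on the algebra which these spaces generate.

For (2), note that any subcoalgebra is spanned by the entries of square matrices $(u_{ij})$ with inverse $(S(u_{ij}))$. An element commuting with the entries of an invertible matrix commutes with those of its inverse. By induction, every $S^j(C)$ therefore lies in the bicommutant of $C$, which is a commutative algebra.
\end{proof}

When the coaction is inner faithful, we will identify $\g_H$ with its image in $\Der(A)$.

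\subsection{Commutators and the ideal $K_\infty$}

To prove that an element belongs to $K_\infty$, the method of \cite[Section 4]{FFS} is to find an identity which moves it from $K_n$ to $K_{n+1}$. We apply it to commutators. The identity comes from the operator $m\circ\Delta$, a classical tool for graded Hopf algebras; compare \cite{WZZ} for the dual picture.

\begin{proposition}\label{prop:detect}
If every Gaussian functional on $H$ is a trace, then all commutators in $H$ belong to $K_\infty$.
\end{proposition}

\begin{proof}
Commutators lie in $K_1$ and are killed by all Gaussian functionals, so they lie in $K_3$. Assume that they all lie in $K_n$ for some $n\geqslant 3$, and set $\Psi=m\circ\Delta$.

Let $a_1,\ldots,a_n\in K_1$ and expand $\Psi(a_1\cdots a_n)$ using \eqref{eq:coproduct}. The terms involving a factor from $K_1\otimes K_1$ belong to $K_{n+1}$. Each of the $2^n$ remaining terms is a product of the $a_i$ in some order, and it equals $a_1\cdots a_n$ modulo $K_{n+1}$ because commutators lie in $K_3$. Thus
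\begin{equation}\label{eq:Adams}
\Psi(c)-2^nc\in K_{n+1}\qquad (c\in K_n).
\end{equation}
Now let $c=[a,b]$, where we may assume that $a,b\in K_1$. From \eqref{eq:coproduct} and the identity
\[
[p\otimes q,p'\otimes q']=[p,p']\otimes qq'+p'p\otimes[q,q']
\]
we obtain
\[
\Delta(c)=[\Delta(a),\Delta(b)]\in c\otimes 1+1\otimes c+K_n\otimes K_1+K_1\otimes K_n .
\]
Hence $\Psi(c)-2c\in K_{n+1}$. Comparing with \eqref{eq:Adams} gives $(2^n-2)c\in K_{n+1}$, and the result follows by induction.
\end{proof}

\subsection{The second order equation}

Let $A$ be a commutative algebra and let $\g\subset\Der(A)$ be a finite-dimensional Lie subalgebra. We write $\xi\wedge\zeta=\xi\otimes\zeta-\zeta\otimes\xi$. An element $r=\sum_i\xi_i\wedge\zeta_i$ of $\Lambda^2\g$ has a bracket $[r]\in\g$ and a bivector field $r_A$, given by
\[
[r]=\sum_i[\xi_i,\zeta_i],\qquad r_A(f,g)=\sum_i\big(\xi_i(f)\zeta_i(g)-\zeta_i(f)\xi_i(g)\big)\quad (f,g\in A).
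\]
We set
\[
\RR(\g)=\{r\in\Lambda^2\g\mid [r]=0\text{ and }r_A=0\}.
\]

\begin{proposition}\label{prop:equation}
Let $H$ be an involutive Hopf algebra coacting inner faithfully on $A$, with $\g_H\subset\g$. If $\RR(\g)=\{0\}$, then all commutators in $H$ belong to $K_\infty$.
\end{proposition}

\begin{proof}
Let $\phi$ be a Gaussian functional. The bilinear form $(a,b)\mapsto\phi(ab)$ on $K_1$ descends to the finite-dimensional space $K_1/K_2$. Hence there are finitely many drifts $\xi_i,\zeta_i$ such that
\begin{equation}\label{eq:Gaussian}
\phi(ab)=\phi(a)\varepsilon(b)+\varepsilon(a)\phi(b)+\sum_i\xi_i(a)\zeta_i(b)\qquad(a,b\in H).
\end{equation}
Put $r=\sum_i\xi_i\wedge\zeta_i$, so that $\phi(ab-ba)=r(a\otimes b)$. By Proposition \ref{prop:detect} it is enough to prove that $r\in\RR(\g)$.

Since $\alpha$ is multiplicative, \eqref{eq:Gaussian} gives $r_A(f,g)=D_\phi(fg)-D_\phi(gf)=0$. Next, applying \eqref{eq:Gaussian} to $S(a_{(1)})a_{(2)}=\varepsilon(a)1$ yields
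\[
\phi\circ S=-\phi+\sum_i\xi_i\star\zeta_i .
\]
As $(\xi_i\star\zeta_i)\circ S=\zeta_i\star\xi_i$, composing once more with $S$ gives $\phi\circ S^2=\phi-[r]$. Since $S^2=\id$, we conclude that $[r]=0$.
\end{proof}

The simplest non-zero elements of $\RR(\g)$ have the form $\xi\wedge\zeta$, where $\xi$ and $\zeta$ are commuting vector fields which are linearly independent but parallel at every point. The pair $x_1\partial_3$, $x_2\partial_3$ on $\Bbbk^3$ is an example.

\section{Gaussian twists}\label{sec:twists}

We now show that a pair of vector fields as above can be integrated to a coaction of a cosemisimple Hopf algebra, provided that they are nilpotent elements of a reductive Lie algebra. Theorem \ref{thmA} will follow.

\subsection{The construction}

Let $G$ be a connected affine algebraic group with Lie algebra $\g$, and let $\xi,\zeta\in\g$ be commuting nilpotent elements. We regard $r=\xi\wedge\zeta$ as a functional on $\Pol(G)\otimes\Pol(G)$ and set
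\[
\sigma=\exp_\star(r)=\sum_{p,q\geqslant 0}\frac{(-1)^q}{p!\,q!}\,\xi^p\zeta^q\otimes\zeta^p\xi^q,
\]
where products of functionals are convolution products. The sum is finite on each element, because $\xi$ and $\zeta$ are nilpotent in every finite-dimensional representation of $G$. The functional $\sigma$ is normalised and satisfies the cocycle identity
\[
\sigma(a_{(1)},b_{(1)})\,\sigma(a_{(2)}b_{(2)},c)=\sigma(b_{(1)},c_{(1)})\,\sigma(a,b_{(2)}c_{(2)}),
\]
since both sides are the value of $\exp_\star(r_{12}+r_{13}+r_{23})$ at $a\otimes b\otimes c$. By \cite{Doi}, the coalgebra $\Pol(G)$ is therefore a Hopf algebra $\Pol(G)^\sigma$ for the product
\[
m_\sigma(a\otimes b)=a\cdot b=\sigma(a_{(1)},b_{(1)})\,a_{(2)}b_{(2)}\,\sigma^{-1}(a_{(3)},b_{(3)}).
\]
Its antipode is $\omega\star S\star\omega^{-1}$, where $\omega(a)=\sigma(a_{(1)},S(a_{(2)}))$. In this section $m$ and $S$ denote the original product and antipode of $\Pol(G)$.

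\begin{proposition}\label{prop:twist}
Let $H=\Pol(G)^\sigma$. The following hold:
\begin{enumerate}
\item $H$ is involutive, and it is cosemisimple if $G$ is reductive;
\item $\g_H$ is the stabiliser of $r$ in $\g$, and if $\g_H\neq\g$ then $H$ is not commutative;
\item $H$ is strongly connected.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Since $(\zeta^p\xi^q)\circ S=(-1)^{p+q}\zeta^p\xi^q$, we have
\[
\omega=\sum_{p,q\geqslant0}\frac{(-1)^p}{p!\,q!}(\xi\zeta)^{p+q}=\exp_\star(-\xi\zeta)\star\exp_\star(\xi\zeta)=\varepsilon .
\]
The antipode of $H$ is thus $S$. Cosemisimplicity depends only on the coalgebra, which is unchanged.

(2) For a functional $\eta$, write $\hat\eta=\eta\otimes\varepsilon+\varepsilon\otimes\eta$. Then $\eta\in\g$ means $\eta\circ m=\hat\eta$, and $\eta\in\g_H$ means $\eta\circ m_\sigma=\hat\eta$. Moreover,
\begin{equation}\label{eq:conjugation}
\eta\circ m_\sigma=\sigma\star(\eta\circ m)\star\sigma^{-1}.
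\end{equation}
The flip of the two tensor factors fixes $\hat\eta$ and exchanges $\sigma$ with $\sigma^{-1}$. Hence, if one of the two functionals $\sigma^{\pm1}\star\hat\eta\star\sigma^{\mp1}$ is invariant under the flip, then $\hat\eta$ commutes with $\sigma^2$, and so with $r=\frac12\log_\star(\sigma^2)$.

If $\eta\in\g_H$, then $\sigma^{-1}\star\hat\eta\star\sigma=\eta\circ m$ is invariant under the flip. Thus $[\hat\eta,r]=0$ and $\eta\circ m=\hat\eta$, which says that $\eta$ lies in $\g$ and stabilises $r$. The converse is clear from \eqref{eq:conjugation}. If $H$ is commutative, then $\sigma\star\hat\eta\star\sigma^{-1}=\eta\circ m_\sigma$ is invariant under the flip for every $\eta\in\g$, so that $\g$ stabilises $r$.

(3) Let $U$ be the space of functionals vanishing on some $K_n=K_n(H)$. It is an algebra for convolution, because $\Delta(K_{2n})\subset K_n\otimes H+H\otimes K_n$. By (2) it contains $\xi$ and $\zeta$, hence the unital algebra $P$ which they generate. As $G$ is connected, the algebra generated by $\g$ separates the elements of $\Pol(G)$. It therefore suffices to show that $\g\subset U$.

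Choose subspaces $\{0\}=\g_0\subset\cdots\subset\g_l=\g$ such that $\ad\xi$ and $\ad\zeta$ map $\g_i$ into $\g_{i-1}$. Assume that $\g_{i-1}\subset U$ and let $\eta\in\g_i$. For $\eta'\in\g$ and $p\in P$ we have
\[
[r,\eta'\otimes p]=[\xi,\eta']\otimes\zeta p-[\zeta,\eta']\otimes\xi p,
\]
and there is a similar formula for $p\otimes\eta'$. Thus
\[
\eta\circ m_\sigma-\hat\eta=\sum_{j\geqslant1}\frac{1}{j!}(\ad r)^j(\hat\eta)
\]
is a finite sum belonging to $\g_{i-1}\otimes P+P\otimes\g_{i-1}\subset U\otimes U$. It follows that $\eta\circ m_\sigma$ vanishes on $K_n\otimes K_n$ for large $n$, so that $\eta\in U$.
\end{proof}

Let $\alpha(f)=f_{(0)}\otimes f_{(1)}$ be a coaction of $\Pol(G)$ on an algebra $A$. The same linear map is a coaction of $\Pol(G)^\sigma$ on the algebra $A_\sigma$, which is the space $A$ with the product
\begin{equation}\label{eq:twistedproduct}
f\cdot g=f_{(0)}g_{(0)}\,\sigma^{-1}(f_{(1)},g_{(1)})=m_A\circ\exp(-D_r)(f\otimes g).
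\end{equation}
Here $m_A$ is the product of $A$ and $D_r=D_\xi\otimes D_\zeta-D_\zeta\otimes D_\xi$. Indeed, both $\alpha(f\cdot g)$ and $\alpha(f)\cdot\alpha(g)$ are equal to $f_{(0)}g_{(0)}\otimes f_{(1)}g_{(1)}\,\sigma^{-1}(f_{(2)},g_{(2)})$.

\begin{proposition}\label{prop:unchanged}
If $G$ acts faithfully on $A$, then the coaction of $\Pol(G)^\sigma$ on $A_\sigma$ is inner faithful. If moreover $A$ is commutative and $r_A=0$, then $A_\sigma=A$ as an algebra.
\end{proposition}

\begin{proof}
A Hopf subalgebra of $\Pol(G)^\sigma$ is a subcoalgebra stable under $S$ and $m_\sigma$. It is then stable under $m=\sigma^{-1}\star m_\sigma\star\sigma$, so it is a Hopf subalgebra of $\Pol(G)$, that is the algebra of functions on a quotient of $G$. This gives the first assertion. The condition $r_A=0$ reads $m_A\circ D_r=0$, and it implies that only the constant term of the exponential contributes to \eqref{eq:twistedproduct}.
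\end{proof}

\subsection{Polynomial algebras}

We write $E_{ij}$ for the matrix units and $u_{ij}$ for the coordinate functions on $SL_n$.

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $G=SL_n$ act on $A=\Bbbk[x_1,\ldots,x_n]$ by $\alpha(x_j)=\sum_ix_i\otimes u_{ij}$, and take $\xi=E_{1n}$ and $\zeta=E_{2n}$. As $n\geqslant 3$, these matrices are nilpotent and commute. They act on $A$ by $x_1\partial_n$ and $x_2\partial_n$, so that
\[
r_A(f,g)=(x_1\partial_nf)(x_2\partial_ng)-(x_2\partial_nf)(x_1\partial_ng)=0 .
\]
By Propositions \ref{prop:twist} and \ref{prop:unchanged}, the Hopf algebra $H=\Pol(SL_n)^\sigma$ is cosemisimple, involutive and strongly connected, and it coacts inner faithfully on $A$. It is not commutative, since
\[
u_{11}\cdot u_{21}=u_{11}u_{21}+u_{n1}^2,\qquad u_{21}\cdot u_{11}=u_{11}u_{21}-u_{n1}^2 .
\]

It remains to describe $H$ as a ring. Filter $\Pol(SL_n)$ by giving $u_{ij}$ the degree $2-\delta_{in}+\delta_{jn}$. The determinant is homogeneous of degree $2n$, so the associated graded algebra is $\Bbbk[u_{ij}]/(\det)$. This is a finitely generated commutative domain of dimension $n^2-1$. For $\eta\in\{\xi,\zeta\}$, the derivations $(\eta\otimes\id)\circ\Delta$ and $(\id\otimes\eta)\circ\Delta$ lower the degree. Hence $a\cdot b$ and $ab$ agree modulo terms of degree less than $\deg a+\deg b$. The algebra $H$ is thus filtered by the same finite-dimensional subspaces and has the same associated graded algebra, which proves the last assertion.
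\end{proof}

\begin{remark}
Proposition \ref{prop:detect} predicts that $H$ has a Gaussian functional which is not a trace. One is given by $\eta=E_{11}-E_{nn}$. Indeed $[\hat\eta,r]=3r$, so that $\eta\circ m_\sigma=\hat\eta-3r$ by \eqref{eq:conjugation}. Twisting has turned a drift of $\Pol(SL_n)$ into a functional of the form \eqref{eq:Gaussian}.
\end{remark}

\section{Actions of reductive groups}\label{sec:reductive}

Throughout this section $G$ is a connected reductive group acting faithfully on an irreducible affine variety $X$, and $A=\Pol(X)$. We determine when $\RR(\g)$ is non-zero and deduce Theorem \ref{thmB}.

\subsection{Reduction to a simple ideal}

The space $\RR(\g)$ is a $G$-submodule of $\Lambda^2\g$. If $\g_x$ denotes the isotropy algebra of $x\in X$, then $r_A=0$ means that the image of $r$ in $\Lambda^2(\g/\g_x)$ vanishes for every $x$.

Since $X$ is affine, no orbit of positive dimension is complete. In particular an isotropy algebra is never a proper parabolic subalgebra, and a connected semisimple group has no orbit of dimension one in $X$, as such an orbit would be a projective line.

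For a simple Lie algebra $\s$, fix a Borel subalgebra, a Cartan subalgebra inside it and root vectors $e_\gamma$, and let $\theta$ be the highest root. Let $\Pi_\theta$ be the set of simple roots $\beta$ such that $\theta-\beta$ is a root. This set is empty for $\sln_2$, has two elements for $\sln_n$ with $n\geqslant3$, and has one element in all other cases. We will use the following result from \cite{Kostant}.

\begin{theorem}[Kostant]
The kernel of the bracket $\Lambda^2\s\to\s$ is the direct sum of the simple modules $W_\beta$, $\beta\in\Pi_\theta$, where $W_\beta$ has highest weight vector $e_\theta\wedge e_{\theta-\beta}$.
\end{theorem}

\begin{lemma}\label{lem:simple}
If $\RR(\g)\neq\{0\}$, then $\RR(\g)$ contains one of the modules $W_\beta$ attached to a simple ideal $\s$ of $\g$.
\end{lemma}

\begin{proof}
Write $\g$ as the direct sum of its centre $\z$ and of simple ideals $\s_i$. The kernel of the bracket is the direct sum of $\Lambda^2\z$, of the spaces $\z\wedge\s_i$ and $\s_j\wedge\s_i$ with $j<i$, and of the modules $W_\beta$. No two of these summands have a common simple constituent, so a simple submodule $W$ of $\RR(\g)$ lies in one of them.

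A torus acting faithfully on $X$ has a point with trivial isotropy algebra, which rules out $\Lambda^2\z$. If $W$ lies in $\z\wedge\s_i$ or in $\s_j\wedge\s_i$, then it contains $\zeta\wedge\s_i$ for some $\zeta\neq0$. On the dense open set where the vector field $\zeta$ does not vanish, all the vector fields of $\s_i$ are then proportional to it. The orbits of the corresponding semisimple group through this set have dimension at most one, so they are points. This contradicts faithfulness.
\end{proof}

\subsection{The isotropy algebras}

\begin{proposition}\label{prop:isotropy}
If $\RR(\g)\neq\{0\}$, then condition \textup{(3)} of Theorem \ref{thmB} holds.
\end{proposition}

\begin{proof}
Let $\s$ and $W=W_\beta$ be given by Lemma \ref{lem:simple}; in particular $\s$ is not $\sln_2$. Let $\h$ be the isotropy algebra in $\s$ of a point of $X$. The case $\h=\s$ will correspond to the zero vector, so we assume that $\h\neq\s$. Such points exist by faithfulness. The orthogonal $\h^\perp$ for the Killing form then has dimension $d\geqslant2$. Since $W$ maps to zero in $\Lambda^2(\s/\h)$, it is orthogonal to $\Lambda^2\h^\perp$.

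\emph{Step 1: $\s\cong\sln_n$ with $n\geqslant3$.} The $d$-dimensional subspaces $\mm\subset\s$ with $W\perp\Lambda^2\mm$ form a non-empty closed subset of a Grassmannian, stable under the adjoint group. By Borel's fixed point theorem, one such $\mm$ is stable under the Borel subgroup. It contains a stable plane, and such a plane is spanned by $e_\theta$ and $e_{\theta-\gamma}$ for some $\gamma\in\Pi_\theta$.

Let $w_0$ be the longest element of the Weyl group and let $\beta^*=-w_0\beta\in\Pi_\theta$. The module $W$ contains $e_{-\theta}\wedge e_{-\theta+\beta^*}$, which is not orthogonal to $e_\theta\wedge e_{\theta-\beta^*}$. Therefore
\begin{equation}\label{eq:missing}
e_{\theta-\beta^*}\notin\mm .
\end{equation}
Thus $\gamma\neq\beta^*$ and $\Pi_\theta$ has two elements, which proves the claim. Composing with an outer automorphism if necessary, we identify $\s$ with $\sln_n$ so that the highest weight vector of $W$ is $E_{1n}\wedge E_{2n}$. This identification does not depend on $\h$.

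\emph{Step 2: $d\leqslant n$.} The space $\mm$ is spanned by diagonal matrices and off-diagonal matrix units, and it is stable under brackets with upper triangular matrices. By \eqref{eq:missing} it does not contain $E_{1,n-1}$. Hence it contains no $E_{ij}$ with $i<j<n$, and so the first $n-1$ diagonal entries of any diagonal matrix in $\mm$ are equal. As $n\geqslant 3$, it follows that $\mm$ contains no matrix $E_{ii}-E_{jj}$ with $i<j$, and therefore no $E_{ji}$ with $i<j$. This leaves at most $E_{1n},\ldots,E_{n-1,n}$ and one line of diagonal matrices.

\emph{Step 3: $\h$ acts reducibly on $\Bbbk^n$.} Otherwise $\h$ is semisimple, and by Cartan's criterion $\s=\h\oplus\h^\perp$. The kernel of the action $\h\to\mathfrak{so}(\h^\perp)$ is then a proper ideal of $\s$, hence zero. By Step 2 this gives $n^2-1-n\leqslant\dim\h\leqslant n(n-1)/2$, which is false for $n\geqslant3$.

\emph{Step 4: $\h$ is the annihilator of a vector.} For a line $\ell\subset\Bbbk^n$, let $\mathfrak t_\ell\cong\mathrm{Hom}(\Bbbk^n/\ell,\ell)$ be the space of endomorphisms which vanish on $\ell$ and take values in $\ell$. Every plane in $\mathfrak t_\ell$ is conjugate to the span of $E_{1n}$ and $E_{2n}$. Its exterior square thus lies in $W$ and maps to zero in $\Lambda^2(\s/\h)$, so the plane meets $\h$ non-trivially. In other words, $\h\cap\mathfrak t_\ell$ has codimension at most one in $\mathfrak t_\ell$.

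Let $L$ be a non-zero proper subspace of $\Bbbk^n$ stable under $\h$, and let $\ell\not\subset L$. The elements of $\h\cap\mathfrak t_\ell$ map $L$ into $L\cap\ell=\{0\}$, and the elements of $\mathfrak t_\ell$ vanishing on $L$ form a subspace of codimension $\dim L$. Hence $L$ is a line, and $\h$ contains all the elements of $\mathfrak t_\ell$ which vanish on $L$. In a basis whose first vector $v$ spans $L$, this shows that $\h$ contains $E_{ij}$ and $E_{ij}+E_{i1}$ for all distinct $i,j\geqslant2$. These matrices generate the annihilator of $v$, which has codimension one in the stabiliser of $L$. The latter is parabolic and contains $\h$, so $\h$ is the annihilator of $v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Clearly (2) implies (1). If (1) holds, then $\RR(\g)\neq\{0\}$ by Proposition \ref{prop:equation}, and (3) follows from Proposition \ref{prop:isotropy}.

Assume (3), and consider the commuting nilpotent elements $\xi=E_{1n}$ and $\zeta=E_{2n}$ of $\sln_n\subset\g$. Every row vector is annihilated by a non-zero linear combination of them. Hence $r=\xi\wedge\zeta$ maps to zero in $\Lambda^2(\g/\g_x)$ for all $x\in X$, that is $r_A=0$. Moreover $r$ is not stabilised by $E_{11}-E_{nn}$. By Propositions \ref{prop:twist} and \ref{prop:unchanged}, the Hopf algebra $\Pol(G)^\sigma$ satisfies (2).
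\end{proof}

\begin{remark}
The proof also gives information without strong connectedness. If (3) fails, then $H/K_\infty$ is commutative for every involutive Hopf algebra $H$ coacting inner faithfully on $\Pol(X)$ with $\g_H\subset\g$.
\end{remark}

\section{Compact quantum groups}\label{sec:compact}

In this section $\Bbbk=\C$, and we prove Theorem \ref{thmC}. As in the proof of the Kac property in \cite[Section 4.3]{FFS}, we compare the unitarity relations of a representation with those of its conjugate.

\subsection{A criterion for normality}

Athavale proved in \cite{Athavale} that commuting operators with $\sum_jT_j^*T_j=1$ are jointly subnormal. We only need the following consequence, for which we include a direct argument.

\begin{lemma}\label{lem:Athavale}
Let $T_1,\ldots,T_N$ be commuting bounded operators on a Hilbert space such that $\sum_jT_j^*T_j=1$. Then $\|T_j^*w\|\leqslant\|T_jw\|$ for every $j$ and every vector $w$.
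\end{lemma}

\begin{proof}
We may take $j=1$. Let $e=(1,0,\ldots,0)$ and fix $p\geqslant 1$. All the sums below run over the multi-indices $\nu\in\N^N$ with $|\nu|=p$, and $\binom p\nu$ is the multinomial coefficient. Iterating the hypothesis gives
\begin{equation}\label{eq:multinomial}
\sum_{\nu}\binom p\nu(T^\nu)^*T^\nu=1 .
\end{equation}
Hence, for all vectors $v$ and $w$,
\[
\langle T_1v,w\rangle=\sum_\nu\binom p\nu\langle T^{\nu+e}v,T^\nu w\rangle .
\]
Since $\binom p\nu=\binom{p+1}{\nu+e}\frac{\nu_1+1}{p+1}$, the Cauchy--Schwarz inequality yields
\[
|\langle T_1v,w\rangle|^2\leqslant\left(\sum_\nu\binom{p+1}{\nu+e}\|T^{\nu+e}v\|^2\right)\left(\sum_\nu\binom p\nu\frac{\nu_1+1}{p+1}\|T^\nu w\|^2\right).
\]
By \eqref{eq:multinomial} in degree $p+1$, the first factor is at most $\|v\|^2$. For the second one, note that $\nu_1\binom p\nu=p\binom{p-1}{\nu-e}$ when $\nu_1\geqslant1$. By \eqref{eq:multinomial} in degrees $p-1$ and $p$, the second factor is therefore equal to
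\[
\frac{p\,\|T_1w\|^2+\|w\|^2}{p+1}.
\]
We conclude by letting $p$ tend to infinity and taking the supremum over unit vectors $v$.
\end{proof}

\subsection{Rigidity}

We refer to \cite[Chapter 1]{NT} for the following facts about a compact quantum group $\QG$. The Hopf $*$-algebra $\Pol(\QG)$ has a faithful $*$-representation by bounded operators on a Hilbert space. Every finite-dimensional comodule has a basis in which its matrix of coefficients $u=(u_{ij})$ is unitary, and there is then a positive invertible matrix $F$ such that $F\overline uF^{-1}$ is unitary, where $\overline u=(u_{ij}^*)$. After a unitary change of basis we may assume that $F$ is diagonal. If $q_1,\ldots,q_N>0$ are the diagonal entries of $F^{-2}$, we then have
\begin{equation}\label{eq:unitary}
\sum_ju_{ij}u_{kj}^*=\delta_{ik}1,\qquad\sum_jq_j\,u_{ij}^*u_{kj}=q_i\,\delta_{ik}1 .
\end{equation}
We will also use Fuglede's theorem: an operator commuting with a normal operator commutes with its adjoint.

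\begin{proof}[Proof of Theorem \ref{thmC}]
Let $\alpha$ be an inner faithful coaction of $\Pol(\QG)$ on a commutative domain $A$. Let $V\subset A$ be a finite-dimensional subcomodule, with a basis $f_1,\ldots,f_N$ such that $\alpha(f_j)=\sum_if_i\otimes u_{ij}$ and \eqref{eq:unitary} holds. Since $A$ is the directed union of such subcomodules, it is enough by Lemma \ref{lem:faithful} to prove that the $u_{ij}$ commute with each other.

The unital subalgebra generated by $V$ is stable under $\alpha$. It is the coordinate ring of an irreducible variety $X\subset\C^N$, on which the $f_j$ are the coordinate functions. For $x\in\C^N$ set
\[
Z_j(x)=\sum_ix_iu_{ij}\in\Pol(\QG).
\]
If $x\in X$, then $Z_j(x)=(\mathrm{ev}_x\otimes\id)\alpha(f_j)$, so that $Z_1(x),\ldots,Z_N(x)$ commute. By \eqref{eq:unitary},
\[
\sum_jZ_j(x)Z_j(x)^*=\Big(\sum_i|x_i|^2\Big)1,\qquad\sum_jq_jZ_j(x)^*Z_j(x)=\Big(\sum_iq_i|x_i|^2\Big)1 .
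\]
For $x\in X\setminus\{0\}$, we can therefore apply Lemma \ref{lem:Athavale} both to positive multiples of the $Z_j(x)^*$ and to positive multiples of the $Z_j(x)$. This gives $\|Z_j(x)w\|=\|Z_j(x)^*w\|$ for all $w$. Thus $Z_j(x)$ is normal, which is also true for $x=0$. By Fuglede's theorem,
\begin{equation}\label{eq:diagonal}
[Z_j(x),Z_l(x)^*]=0\qquad(x\in X,\ 1\leqslant j,l\leqslant N).
\end{equation}

Let $\gamma$ be a holomorphic parametrisation, by a polydisc centred at $0$, of a neighbourhood of a smooth point of $X$. The function
\[
(z,z')\longmapsto[Z_j(\gamma(z)),Z_l(\gamma(z'))^*]
\]
is a convergent power series in $z$ and $\overline{z'}$, with coefficients in a finite-dimensional subspace of $\Pol(\QG)$. By \eqref{eq:diagonal} it vanishes for $z=z'$. Differentiating that restriction at $0$ with respect to $z$ and $\overline z$ shows that all the coefficients vanish. Hence $[Z_j(x),Z_l(y)^*]=0$ for all $x$ and $y$ in the image of $\gamma$.

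This image is Zariski dense in $X$, because $X$ is irreducible. As the $f_j$ are linearly independent functions on $X$, it spans $\C^N$. The commutator above is linear in $x$ and antilinear in $y$, so $[u_{ij},u_{kl}^*]=0$ for all indices. In particular each $u_{kl}^*$ is normal, and a second application of Fuglede's theorem gives $[u_{ij},u_{kl}]=0$.
\end{proof}

\begin{remark}
It follows that the Hopf algebras of Theorem \ref{thmA} do not come from compact quantum groups, although they have the same coalgebra and the same antipode as $\Pol(SU(n))$.
\end{remark}

\section{Examples}\label{sec:examples}

We conclude by applying the main results to homogeneous coordinate rings and to some quantisations of commutative domains.

\subsection{Projective varieties}

Let $A$ be the homogeneous coordinate ring of an irreducible projective variety. By Theorem \ref{thmC}, it has no hidden symmetries of compact type. If a coaction preserves the grading of $A$, then its drifts act by derivations of degree zero. Theorem \ref{thmB} therefore applies whenever the group of graded automorphisms of $A$ is reductive.

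\begin{proposition}
Consider inner faithful graded coactions of noncommutative, involutive and strongly connected Hopf algebras.
\begin{enumerate}
\item They exist on a Veronese embedding of $\mathbb P^{n-1}$, $n\geqslant 2$, if and only if $n\geqslant3$, and the Hopf algebra can then be chosen cosemisimple.
\item They do not exist on the Pl\"ucker embedding of the Grassmannian of $p$-planes in $\Bbbk^n$ for $2\leqslant p\leqslant n-2$.
\end{enumerate}
\end{proposition}

\begin{proof}
In both cases the automorphism group of the variety has identity component $PGL_n$, so that the derivations of degree zero form the Lie algebra $\sln_n\oplus\Bbbk$. In (1) the affine cone is the quotient of $\Bbbk^n$ by a finite group of scalars, and condition (3) of Theorem \ref{thmB} holds exactly when $n\geqslant3$. In (2) the group $SL_n$ has an orbit of dimension $p(n-p)+1>n$ in the cone, so that this condition fails.
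\end{proof}

\subsection{Weyl algebras}

Cuadra, Etingof and Walton extended the finite-dimensional rigidity theorem from commutative domains to Weyl algebras (\cite{CEW}). Both sides of our picture have counterparts there. The first one also applies to enveloping algebras.

\begin{corollary}
Let $\QG$ be a compact quantum group such that $\Pol(\QG)$ coacts inner faithfully on an algebra $A$. Assume that the coaction preserves an exhaustive algebra filtration $A_0\subset A_1\subset\cdots$ whose associated graded algebra is a commutative domain. Then $\QG$ is classical.
\end{corollary}

\begin{proof}
By cosemisimplicity, $A$ and its associated graded algebra are isomorphic as comodules. They thus have the same coefficients, and Theorem \ref{thmC} applies.
\end{proof}

The second one uses the known fact that twisting by an inner action does not change the isomorphism class of an algebra (see \cite{GM}). We check it directly in our case.

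\begin{proposition}
A cosemisimple, involutive and noncommutative Hopf algebra coacts inner faithfully on the Weyl algebra $A$ of polynomial differential operators in two variables $x_1,x_2$.
\end{proposition}

\begin{proof}
The group $G=SL_2\times SL_2$ acts faithfully on $A$, the $i$-th factor acting linearly on the span of $x_i$ and $\partial_i$. Let $\xi$ and $\zeta$ be the nilpotent elements of the two copies of $\sln_2$ for which $D_\xi=\ad(x_1^2)$ and $D_\zeta=\ad(x_2^2)$. The element $r=\xi\wedge\zeta$ is not invariant, so by Propositions \ref{prop:twist} and \ref{prop:unchanged} it suffices to show that $A_\sigma\cong A$.

Let $R_i$ be right multiplication by $x_i^2$. The operators $D_\xi,D_\zeta,R_1,R_2$ commute, and $M=D_\zeta R_1-D_\xi R_2$ is locally nilpotent. Moving $x_1^2$ and $x_2^2$ to the right in the product $M(f)g$ gives
\[
M\circ m_A=m_A\circ(M\otimes\id+\id\otimes M+D_r).
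\]
The three operators in brackets commute, so $e^M\circ m_A\circ e^{-D_r}=m_A\circ(e^M\otimes e^M)$. By \eqref{eq:twistedproduct}, $e^M$ is an isomorphism from $A_\sigma$ onto $A$.
\end{proof}

All our examples are cocycle twists of commutative Hopf algebras, and under the hypotheses of Theorem \ref{thmB} the variety must have dimension at least three. We do not know whether these features are general. Is every cosemisimple involutive Hopf algebra which coacts inner faithfully on a commutative domain a cocycle twist of a commutative one? Is it commutative when the domain is finitely generated of dimension at most two?

\end{document}
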